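# Short Proofs of Revenue Guarantees for Budget-Constrained Agents

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chawla, Malec and Malekian proved two revenue guarantees for ex-post individually rational mechanisms with single-parameter, budget-constrained agents. When budgets are public, Myerson's auction on values capped at the budgets is a 2-approximation. When budgets are private, a lottery mechanism is a $3(1+e)$-approximation for matroid constraints and values with monotone hazard rates. We give a short proof of each. The first uses one auxiliary mechanism and a fair coin. The second uses two elementary single-agent inequalities and proves more: the same mechanism is a $3e$-approximation under every downward-closed constraint, even against a seller who knows all values and budgets. A different menu gives $2e$.

# 1 Introduction

An agent with a budget may be unable to pay what a service is worth to her. If she may be charged only when served, and never above her value, then the most she can pay is her *capped value*, the smaller of her value and her budget. Chawla, Malec and Malekian [3] showed that mechanisms built on capped values are approximately optimal.

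Their paper does not single out one main theorem. Later work [2, 5] cites it for two multi-agent revenue guarantees: Theorem 7, for public budgets, and Theorem 16, for private budgets. We prove both, for the original mechanisms and without using any lemma of [3].

## Our results and techniques

For public budgets, the proof in [3] takes three lemmas. It splits the optimal revenue in two and builds an auxiliary mechanism for each part. One of these resamples values and then removes winners with probabilities that depend on the whole value profile. We keep the resampling, and simply drop each winner whose value is below her budget with probability $1/2$. Every agent then pays at least half of what she paid before, in expectation, which is the whole proof (Theorem 3). The second mechanism and its benchmark are not needed.

For private budgets, the proof in [3] takes five lemmas, one of them imported. It splits the optimal revenue according to which agents the lottery mechanism selects. A matroid exchange argument bounds one part, and a case analysis of optimal single-agent pricing bounds the other. We do not analyze the optimal mechanism at all. We show that each selected agent pays, on average, a constant fraction of her own capped value. This removes the split, the exchange argument and the appeal to optimal pricing. It also removes the matroid hypothesis, and lowers the ratio from $3(1+e)\approx 11.2$ to $3e\approx 8.2$, or to $2e\approx 5.4$ with a new menu (Theorem 6).

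Two more results of [3] follow quickly. These are their Theorem 17, originally proved over two appendices (Corollary 7), and their welfare guarantee, Theorem 23 (Theorem 9).

We do not revisit their single-agent characterization, or their multi-parameter, bicriteria and interim IR results. They also remark that their proof of Theorem 16 needs only a constant probability of exceeding the monopoly price. Our comparison with a stronger benchmark uses the hazard rate condition itself.

**Related work**

The capping reduction, the resampling step and the lottery mechanism are all from [3]. Our private-budget analysis adapts an argument of Dhangwatnotai, Roughgarden and Yan [6]. For agents without budgets, they fix each agent's VCG threshold and show that monopoly reserves collect a $1/e$ fraction of the optimal welfare. Lemma 5 is a capped version of their single-agent inequality.

Our benchmark is the liquid welfare of Dobzinski and Paes Leme [7]. The randomized payments that handle ties follow Bhattacharya et al. [1]. The utility bound in Lemma 8 is known from Hartline and Roughgarden's work on money burning [9].

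Cole and Rao [4] extend guarantees of [3] and [6] to $\alpha$-strongly regular distributions. Daskalakis, Devanur and Weinberg [5] obtain a 3-approximation for additive agents with private budgets, using Bayesian rather than dominant strategy incentives. Feng, Hartline and Li [8] treat multi-unit settings under interim individual rationality. We know of no earlier simplification of either revenue proof in [3].

# 2 Notation and definitions

An instance with public budgets is $\mathcal I=(\mathbf F,\mathcal S,\mathbf B)$. Each of $n$ agents has an independent value $v_i\sim F_i$, with $v_i\ge0$, and a budget $B_i$. The family $\mathcal S$ of sets that can be served together is downward-closed. Utility is value received minus payment, and is $-\infty$ if the payment exceeds the budget. Agents maximize expected utility. With private budgets we write $\mathcal I=(\mathbf F,\mathcal S,\mathbf G)$, where $\mathbf B\sim\mathbf G$ is independent of the values.

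BIC and DSIC stand for Bayesian and dominant strategy incentive compatible, and EPIR for ex-post individually rational. Let $w_i=\min(v_i,B_i)$. A mechanism is EPIR and budget feasible if, in every realization, agent $i$ pays at most $w_i$ when served and at most $0$ otherwise. We call it *admissible* if it is also BIC. The expected revenue of $M$ is $\mathcal R^M$. Approximation ratios are relative to all admissible mechanisms.

**Payments and the monotone hazard rate condition**

Let $x_i(t)$ and $p_i(t)$ be agent $i$'s probability of service and expected payment when she reports $t$, averaged over the other agents' values. For a non-decreasing function $x$, put
$$P_x(t)=t\,x(t)-\int_0^t x(s)\,ds.$$
The only outside result we use is Myerson's, and only for public budgets.

**Lemma 1** (Myerson [11]; see [10] for distributions without densities). *For agents with independent values and no budgets:*

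*(a) In a BIC, individually rational mechanism, $x_i$ is non-decreasing and $p_i\le P_{x_i}$. Equality holds if payments are non-negative.*

*(b) Any allocation rule whose $x_i$ are non-decreasing has a BIC, EPIR implementation with $p_i=P_{x_i}$.*

*(c) For bounded values, a DSIC, EPIR mechanism, Myerson's auction, maximizes revenue among BIC, individually rational mechanisms.*

If reports are restricted to the support of $F_i$, we extend $x_i$ to $[0,\infty)$ as a subgradient of $t\mapsto\max\{0,\sup_s(t\,x_i(s)-p_i(s))\}$. Part (a) also applies to admissible mechanisms with public budgets, since every report is then affordable.

**Definition 1.** *Let $F$ have density $f$, and put $\bar F=1-F$. Its hazard rate is $h=f/\bar F$, with $h=\infty$ where $\bar F=0$. We call $F$ **MHR** if $h$ is non-decreasing.*

In this case $\bar F(t)=\exp(-\int_0^t h)$. The *monopoly price* $m\in(0,\infty)$ is the point where the virtual value $t-1/h(t)$ changes sign. For $t<s<m$ we have $h(t)\le h(s)\le 1/s$, and for $m<s<t$ both inequalities are reversed. Letting $s\to m$ gives
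$$h\le 1/m\ \text{ on }[0,m),\qquad h\ge 1/m\ \text{ on }(m,\infty).\tag{1}$$

# 3 Maximizing revenue

The two subsections are independent of each other. Each establishes its guarantee one agent at a time.

## 3.1 Public budgets

Let $\widehat{\mathcal I}$ be the instance with values $w_i$, constraint $\mathcal S$ and no budgets. Given an admissible mechanism $M$ for $\mathcal I$, define an allocation rule for $\widehat{\mathcal I}$ as follows.

1. If $w_i<B_i$, set $v_i=w_i$. If $w_i=B_i$, draw $v_i$ independently from $F_i$ conditioned on $v_i\ge B_i$.
2. Run $M$ on $\mathbf v$. Drop each winner with $w_i<B_i$ with probability $1/2$, and serve the remaining winners.

The rule is feasible because $\mathcal S$ is downward-closed. (If $\Pr[v_i\ge B_i]=0$, the case $w_i=B_i$ can be ignored.)

**Lemma 2.** *This rule has a BIC, EPIR implementation with revenue at least $\mathcal R^M/2$.*

*Proof.* Fix an agent and omit her index. Let $x$ and $p$ be her allocation and payment functions in $M$, and put $\bar x=\mathrm E[x(v)\mid v\ge B]$. Step 1 restores the other agents' original distributions, so her new allocation function is
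$$y(t)=x(t)/2\quad(t<B),\qquad y(B)=\bar x.$$
Since $x$ is non-decreasing, $x\le\bar x$ on $[0,B]$. Hence $y$ is non-decreasing, and Lemma 1(b) lets us charge $P_y$. For $t<B$ we have $P_y(t)=P_x(t)/2\ge p(t)/2$. At the cap,
$$P_y(B)=B\bar x-\frac12\int_0^B x(s)\,ds\ \ge\ \frac12B\bar x\ \ge\ \frac12\,\mathrm E[p(v)\mid v\ge B],$$
because admissibility gives $p(v)\le B\,x(v)$. Average over her capped value and sum over the agents. □

**Theorem 3** (Theorem 7 of [3]). *For arbitrary $\mathbf F$ and downward-closed $\mathcal S$, Myerson's auction for $\widehat{\mathcal I}$, run on the capped values, is a DSIC, EPIR, budget feasible 2-approximation to the optimal revenue for $(\mathbf F,\mathcal S,\mathbf B)$.*

*Proof.* Lemmas 1(c) and 2 give the revenue bound. Only served agents pay, and they pay at most $w_i$. An agent with $v_i\le B_i$ has the same incentives as in $\widehat{\mathcal I}$. The capped report $B_i$ is optimal at value $B_i$ and maximizes the probability of service, so it remains optimal at every higher value. □

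## 3.2 Private budgets

Let $W\in\mathcal S$ maximize $\sum_{i\in W}w_i$, with ties broken by a fixed order on $\mathcal S$. No EPIR, budget feasible mechanism ever collects more than this sum. Its expected revenue is therefore at most the optimal *liquid welfare*
$$\mathrm{LW}=\mathrm E\Big[\sum_{i\in W}w_i\Big].$$
Raising $w_i$ cannot remove $i$ from $W$. Let $T_i$ be the infimum of the capped values at which $i\in W$. It depends only on the other agents' reports.

A *lottery* serves an agent with some probability, and charges its price only if she is served. For $k\in\{2,3\}$, $T\ge0$ and $m>0$, the menu $\mathcal L_k(T,m)$ has one lottery at each price $\pi\in[T,\max(T,m/k)]$. Its probability of service is $a_k(\pi/m)$, where
$$a_3(z)=\min\{1,\ \tfrac13+2z\},\qquad a_2(z)=\frac1{\max\{1,\ 2-2z\}}.$$
This probability is always at least $1/k$, and equals $1$ when $\pi\ge m/k$.

Given parameters $m_i>0$, the mechanism $M_k$ assigns each $i\in W$ her favorite affordable lottery in $\mathcal L_k(T_i,m_i)$, taking the highest price among favorites. The other agents get nothing. When the $m_i$ are the monopoly prices, $M_3$ is the mechanism $M^{\mathcal L}$ of [3], whose parameter $\alpha$ is our $2\pi/m$. A reader who wants only the original theorem can take $k=3$ throughout.

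The incentives are simple, because an agent cannot influence her own menu. If $i\in W$, the price $T_i\le w_i$ is available. Her favorite lottery thus has non-negative utility and price at most $w_i$, so $M_k$ is EPIR and budget feasible. If $i\notin W$, then $w_i\le T_i$, and no lottery is both affordable and profitable unless $B_i=T_i<v_i$. Appendix A handles this tie, which [3] does not discuss.

Our first inequality bounds what an agent pays.

**Lemma 4.** *Let $r=\max(T,m)$. An agent with $v\ge r$ and $B\ge T$ who is offered $\mathcal L_k(T,m)$ pays at least $\min(r,B)/k$ in expectation.*

*Proof.* Her utility $a_k(\pi/m)(v-\pi)$ is non-decreasing along the menu. Indeed, if the menu has more than one price then $\pi\le m/k$, and the derivative in $\pi$ is
$$\frac{2v-4\pi}{m}-\frac13\ge\frac13\quad(k=3),\qquad \frac{m(v-m)}{2(m-\pi)^2}\ge0\quad(k=2).$$
So she takes the highest price she can afford. Either this is $B$, which she pays with probability at least $1/k$, or it is $\max(T,m/k)\ge r/k$, which she pays with certainty. □

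Our second inequality bounds her contribution to LW.

**Lemma 5.** *Let $v\sim F$, where $F$ is MHR with monopoly price $m$. For $T,B\ge0$ and $r=\max(T,m)$,*
$$\mathrm E\big[\min(v,B)\,\mathbf 1_{v\ge T}\big]\ \le\ e\,\bar F(r)\min(r,B).$$

*Proof.* By (1), $h\ge1/r$ on $(r,\infty)$. Also $h\le1/r$ on $[T,r)$, an interval that is empty unless $r=m$. Thus the maximum over $t\ge T$ of $e^{t/r}\bar F(t)=\exp\int_0^t(1/r-h)$ is attained at $t=r$. That is,
$$\bar F(t)\le e^{1-t/r}\,\bar F(r)\qquad(t\ge T).\tag{2}$$
Consequently,
$$\mathrm E\big[\min(v,B)\,\mathbf 1_{v\ge T}\big]=\int_0^B\bar F(\max(t,T))\,dt\ \le\ e\,\bar F(r)\int_0^Be^{-t/r}\,dt\ \le\ e\,\bar F(r)\min(r,B).\qquad\square$$

The two bounds match up to the factor $ke$.

**Theorem 6** (strengthening Theorem 16 of [3]). *Let $\mathcal S$ be downward-closed, and let each $F_i$ be MHR with monopoly price $m_i$. For every budget distribution $\mathbf G$,*
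$$\mathcal R^{M_k}\ge\mathrm{LW}/(ke).$$
*In particular, $M^{\mathcal L}=M_3$ is a $3e$-approximation to the optimal revenue, and $M_2$ is a $2e$-approximation.*

*Proof.* Fix $i$ and condition on $\mathbf B$ and $\mathbf v_{-i}$. This fixes $T_i$ and leaves $v_i\sim F_i$. If no value of $v_i$ puts $i$ in $W$, she contributes nothing to either side. Otherwise $B_i\ge T_i$, and $i\in W$ exactly when $v_i\ge T_i$, apart from the null event $v_i=T_i$. Put $r=\max(T_i,m_i)$. By Lemmas 4 and 5, her expected payment is at least
$$\frac{\bar F_i(r)\min(r,B_i)}{k}\ \ge\ \frac1{ke}\,\mathrm E_{v_i}\big[w_i\,\mathbf 1_{i\in W}\big].$$
Take expectations and sum over $i$. □

Lemma 4 alone gives the guarantee of [3] for values that need not be MHR.

**Corollary 7** (Theorem 17 of [3]). *Let $\mathcal S$ be downward-closed and $c\in(0,1]$. Suppose each $F_i$ has a median $m_i>0$ with $m_i\ge cB_i$ for every possible budget $B_i$. With these parameters, $\mathcal R^{M_2}\ge(c/4)\,\mathrm{LW}$.*

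*Proof.* Condition as before, and let $q=\Pr[i\in W]$. Agent $i$ contributes at most $qB_i$ to LW. The events $i\in W$ and $v_i\ge m_i$ are both increasing in $v_i$, so one contains the other. Their intersection therefore has probability at least $q/2$. On it, her expected payment is at least $cB_i/2$ by Lemma 4. □

# 4 Maximizing welfare

We return to public budgets and derive the welfare guarantee from Theorem 3. In this section payments are non-negative. This is implicit in [3], since lump-sum subsidies could otherwise offset the budgets. Write $\mu_i=\mathrm E[v_i]$.

**Lemma 8.** *If each $F_i$ is MHR, the expected welfare of an admissible mechanism $M$ is at most $\mathcal R^M+\max_{S\in\mathcal S}\sum_{i\in S}\mu_i$.*

*Proof.* Welfare is revenue plus the agents' utilities. Fix an agent and omit her index. By Lemma 1(a), her expected utility is $\int_0^\infty x(t)\bar F(t)\,dt$. Since $h$ is non-decreasing, $\bar F(s+t)\le\bar F(s)\bar F(t)$, and so $\int_s^\infty\bar F\le\mu\bar F(s)$. This is the inequality
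$$\int_0^\infty x(t)\bar F(t)\,dt\le\mu\,\mathrm E[x(v)]$$
for the step function $x(t)=\mathbf 1_{t\ge s}$. Every non-decreasing allocation function is almost everywhere a non-negative mixture of steps, so the inequality holds in general. Total utility is thus at most $\sum_i\mu_i\Pr[i\text{ is served}]\le\max_{S\in\mathcal S}\sum_{i\in S}\mu_i$. □

**Theorem 9** (strengthening Theorem 23 of [3]). *Let each $F_i$ be MHR with monopoly price $m_i$. Take the better of two mechanisms: Myerson's auction on capped values, and serving a fixed set $S^*\in\mathcal S$ for free. This approximates the optimal welfare within a factor of $3$ if $S^*$ maximizes $\sum_{i\in S}\mu_i$. The factor is $2(1+e)$ if, as in [3], $S^*$ maximizes $\sum_{i\in S}m_i$.*

*Proof.* The auction's welfare is at least its revenue, which is at least $\mathcal R^M/2$ for every admissible $M$. The free allocation has welfare $\sum_{i\in S^*}\mu_i$. Lemma 8 now gives the first claim.

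For the second, apply (2) with $T=0$. At $t=0$ it gives $\bar F_i(m_i)\ge1/e$, so $m_i\le e\mu_i$. It also gives $\mu_i\le m_i+\int_{m_i}^\infty e^{1-t/m_i}\,dt=2m_i$. Hence
$$\max_{S\in\mathcal S}\sum_{i\in S}\mu_i\le2\sum_{i\in S^*}m_i\le2e\sum_{i\in S^*}\mu_i,$$
and Lemma 8 gives the factor $2+2e$. □

# A Incentive compatibility at ties

An agent who loses a tie with $B_i=T_i<v_i$ might overstate her budget to obtain the lottery priced at $T_i$. The revenue bounds do not depend on this case, but exact truthfulness does. For positive budgets, the following way of collecting payments makes $M_k$ DSIC.

Suppose an agent with reported capped value $w'$ is served at price $\pi>0$. Recall that $\pi\le w'$. Charge her $w'$ with probability $\pi/w'$, and nothing otherwise. Allocations and expected payments are unchanged, and a truthful agent still pays at most $w_i$.

No misreport becomes more attractive. If it leads to a price $\pi>B_i$, it still risks an unaffordable charge. Otherwise its utility is unchanged or becomes $-\infty$. The tied loser can enter $W$ only by reporting $w'>B_i$. Her price is then at least $T_i=B_i>0$, so she is charged $w'$ with positive probability and her utility is $-\infty$.

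If zero budgets are allowed, also restrict $W$ to agents with $w_i\ge\varepsilon$, for some $\varepsilon>0$. All thresholds are then positive, so the same argument applies. By downward closure the weight of $W$ falls by at most $n\varepsilon$. Theorem 6 and Corollary 7 then hold with $\mathrm{LW}-n\varepsilon$ in place of $\mathrm{LW}$. If $\mathrm{LW}>0$, a small enough $\varepsilon$ keeps the ratio in Theorem 6 below $3(1+e)$. If $\mathrm{LW}=0$, the optimal revenue is zero.
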